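\documentclass{amsart}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\nb}{\bar\nabla}
\newcommand{\bd}{\bar\Delta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[The Li--Xia integral formula by polarization]
{A short proof of the Li--Xia integral formula for affine connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, we give a short, self-contained proof of the Reilly type formula
of Li and Xia for a $2$-parameter family of affine connections. We regard the
interior integral as a symmetric bilinear form on vector fields and evaluate it
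on the normal and tangential parts of the affine gradient. The three resulting
pairings are exactly the three boundary terms of the formula. No integration by
parts on the boundary and no computation in coordinates is needed.
\end{abstract}

\maketitle

\section{Introduction}

Reilly's formula \cite{Re} relates the Ricci curvature of a domain to the
second fundamental form of its boundary. It has been extended to manifolds with
density by Ma--Du \cite{MD} and Kolesnikov--Milman \cite{KM}, and to manifolds
with a potential function by Qiu--Xia \cite{QX} and Li--Xia \cite{LX1}.

In \cite{LX}, Li and Xia placed the formula of \cite{LX1} in a family of
formulas attached to affine connections, and deduced inequalities of
Heintze--Karcher, Minkowski and Lichnerowicz type. Fujitani \cite{Fu} later
used these formulas to obtain a Choi--Wang type eigenvalue estimate. For the
static case with a density, Huang--Ma--Zhu \cite{HMZ} gave a proof by repeated
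integration by parts, and Bai--Xia \cite{BX} gave a brief proof for functions
vanishing on the boundary. Our aim is a simpler proof of the full result of
\cite{LX}, for all parameters and arbitrary boundary values.

\medskip

Consider a Riemannian manifold $(M^n,\bar g)$ with Levi-Civita connection $\nb$,
and a function $V=e^u$ with $u\in C^\infty(M)$. The connections in question are
\begin{equation}\label{D}
D_XY=\nb_XY+\alpha\,du(X)Y+\alpha\,du(Y)X+\gamma\ip{X}{Y}\nb u,
\qquad \alpha,\gamma\in\mathbb R,
\end{equation}
where $\ip{\cdot}{\cdot}=\bar g$. They are torsion-free, since the added terms
are symmetric in $X$ and $Y$. The Ricci tensor $\Ric^D$ is the static Ricci
tensor for $(\alpha,\gamma)=(0,1)$. For $(\alpha,\gamma)=(\frac1{n-1},0)$ it is
the $1$-Bakry--\'Emery Ricci tensor, see also Wylie--Yeroshkin \cite{WY}.

With the notations of Section \ref{sec pre}, the result reads as follows.

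\begin{theo}[{\cite[Theorem 1.1]{LX}}]\label{main}
Fix $\alpha,\gamma\in\mathbb R$ and put $\tau=(n+1)\alpha+\gamma$. For every
bounded domain $\Omega\subset M$ with smooth boundary $\Sigma$ and every
$\phi\in C^\infty(\bar\Omega)$,
\begin{equation}\label{RF}
\begin{aligned}
&\int_\Omega V^\tau\Big[(\bd^D\phi)^2-|\nb^{2,D}\phi|_{\bar g}^2
   -\Ric^D(\nb^D\phi,\nb^D\phi)\Big]d\Omega\\
&\quad=\int_\Sigma V^\tau\Big[H^D\ip{\nb^D\phi}{\nu}^2
   +(h-\gamma u_\nu g)(\nabla^D\phi,\nabla^D\phi)\\
&\hspace{11em}-2V^{-\gamma}\ip{\nabla^D\phi}{\nabla^D(V^\gamma\phi_\nu)}\Big]dA.
\end{aligned}
\end{equation}
\end{theo}

Here is the idea. The left side of \eqref{RF} is $Q(X,X)$, where $X=\nb^D\phi$
and $Q$ is a \emph{symmetric} bilinear form on vector fields. By the Bochner
identity, $Q$ is also the boundary integral of an expression $B$, which is
\emph{not} symmetric. Write $X=N+T$, with $N$ normal and $T$ tangent along
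$\Sigma$. Then
\[
Q(X,X)=Q(N,N)+Q(T,T)+2Q(T,N),
\]
and $B(N,N)$, $B(T,T)$, $2B(T,N)$ are, point by point, the three terms in the
bracket on the right of \eqref{RF}. Each is read off from \eqref{D} in one line.

In \cite{LX} the boundary integrand $B(X,X)$ is instead expanded in normal
coordinates. The second derivatives of $\phi$ are rewritten by the
Gauss--Weingarten formulas, the resulting term $\phi_\nu\Delta\phi$ is
integrated by parts on $\Sigma$, and the derivatives of the weights are
collected. We need none of these steps, because the troublesome pairing
$B(N,T)$ is never computed.

\begin{rema}
The weight $V^\tau$, the field $\nb^D\phi$ and the use of an affine Bochner
identity are due to Li and Xia \cite{LX}; we verify what we need of them below.
That identity is classical for the Levi-Civita connection, see Yano \cite{Ya},
and Opozda \cite{Op} developed the Bochner technique for statistical structures.
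For vector fields in Euclidean space, a formula with three boundary terms of
this kind is in Grisvard \cite[Theorem 3.1.1.1]{Gr}. The same pattern occurs in
the structure theorem for second shape derivatives \cite{NP}, and a polarized
Reilly identity is applied to geometric inequalities by Bi--Hu \cite{BH}. The
contribution of this note is to let the symmetry of $Q$ do the boundary
computation.
\end{rema}

Section \ref{sec pre} contains the notations, and Section \ref{sec proof} the
proof of Theorem \ref{main}. In the Appendix we show that the same Bochner
identity also gives the explicit expression of $\Ric^D$, without computing the
full curvature tensor.

\section{Preliminaries and notations}\label{sec pre}

\subsection{The boundary}
The closure $\bar\Omega$ is compact, and $\Sigma$ may be empty. We write $\nu$
for the outward unit normal, $g$ for the induced metric and $\nabla$ for the
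gradient on $\Sigma$. The Riemannian measures are $d\Omega$ and $dA$, and a
subscript $\nu$ denotes a normal derivative. For $Y,Z$ tangent to $\Sigma$, set
\[
h(Y,Z)=\ip{\nb_Y\nu}{Z}=-\ip{\nb_YZ}{\nu},\qquad
H=\tr_g h,\qquad H^D=H+(n-1)\alpha u_\nu .
\]

\subsection{Operators of the affine connection}
For a vector field $X$, let $DX$ be the endomorphism $Z\mapsto D_ZX$, and let
$\dv^DX=\tr DX$. Taking the trace in \eqref{D} gives
\begin{equation}\label{div}
\dv^DX=\dv X+(\alpha+n\alpha+\gamma)\,du(X)=V^{-\tau}\dv(V^\tau X),
\end{equation}
where $\dv$ is the Riemannian divergence.

\begin{defi}[\cite{LX}]
The affine gradients, Hessian and Laplacian of $\phi$ are
\begin{gather*}
\nb^D\phi=V^{\gamma-\alpha}\nb\phi,\qquad
\nabla^D\phi=V^{\gamma-\alpha}\nabla\phi,\\
\nb^{2,D}\phi=D(\nb^D\phi),\qquad \bd^D\phi=\dv^D(\nb^D\phi).
\end{gather*}
The Ricci tensor $\Ric^D(X,Y)$ is the trace of the map
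\[
Z\mapsto R^D(Z,X)Y=D_ZD_XY-D_XD_ZY-D_{[Z,X]}Y.
\]
\end{defi}

Lowering an index with $\bar g$, the product rule and \eqref{D} give
\begin{equation}\label{hess}
\nb^{2,D}\phi=V^{\gamma-\alpha}\big[\nb^2\phi
+\gamma(du\otimes d\phi+d\phi\otimes du)+\alpha\ip{\nb u}{\nb\phi}\bar g\big].
\end{equation}
In particular $\nb^{2,D}\phi$ is self-adjoint.

The next formula of \cite{LX} makes the curvature term in \eqref{RF} explicit.
It is proved in the Appendix and is not used in Section \ref{sec proof}.

\begin{prop}\label{ricci}
With $\kappa=(n-1)\alpha+\gamma$,
\[
\Ric^D=\Ric-\kappa\nb^2u+\big[(n-1)\alpha^2-\gamma^2\big]du\otimes du
+\gamma\big(\bd u+\kappa|\nb u|^2\big)\bar g .
\]
\end{prop}

\section{Bochner technique in bilinear form}\label{sec proof}

For smooth vector fields $X,Y$ on $\bar\Omega$, define
\begin{align*}
Q(X,Y)&=\int_\Omega V^\tau\big[\dv^DX\,\dv^DY-\tr(DX\circ DY)
        -\Ric^D(X,Y)\big]d\Omega,\\
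B(X,Y)&=\ip{X}{\nu}\dv^DY-\ip{D_XY}{\nu}\qquad\text{on }\Sigma.
\end{align*}

\begin{lemm}\label{green}
The tensor $\Ric^D$ and the form $Q$ are symmetric, and
\begin{equation}\label{QB}
Q(X,Y)=\int_\Sigma V^\tau B(X,Y)\,dA.
\end{equation}
\end{lemm}

\begin{proof}
Since $[Z,X]=D_ZX-D_XZ$, we have
\[
R^D(Z,X)Y=D_Z(D_XY)-\big(D_X(DY)\big)Z-(DY\circ DX)Z.
\]
The trace commutes with $D_X$, so tracing in $Z$ yields the Bochner identity
\begin{equation}\label{bochner}
\Ric^D(X,Y)=\dv^D(D_XY)-X(\dv^DY)-\tr(DX\circ DY).
\end{equation}
Hence the bracket in $Q$ equals $\dv^D\big((\dv^DY)X-D_XY\big)$, and \eqref{QB}
follows from \eqref{div} and the divergence theorem.

If $X$ has compact support in $\Omega$, then \eqref{QB} gives
\[
0=Q(Y,X)-Q(X,Y)=\int_\Omega V^\tau\big[\Ric^D(X,Y)-\Ric^D(Y,X)\big]d\Omega.
\]
As $X$ and $Y$ are otherwise arbitrary, $\Ric^D$ is symmetric, and so is $Q$.
\end{proof}

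\begin{proof}[Proof of Theorem \ref{main}]
Let $X=\nb^D\phi$. By \eqref{hess},
$\tr(DX\circ DX)=|\nb^{2,D}\phi|^2_{\bar g}$, so the left side of \eqref{RF} is
$Q(X,X)$. Extend $\nu$ in any way to a smooth vector field on $\bar\Omega$, and
put
\[
f=\ip{X}{\nu},\qquad N=f\nu,\qquad T=X-N.
\]
Along $\Sigma$, the field $T=\nabla^D\phi$ is tangent and
$V^\alpha f=V^\gamma\phi_\nu$. By Lemma \ref{green},
\begin{equation}\label{split}
\begin{aligned}
Q(X,X)&=Q(N,N)+Q(T,T)+2Q(T,N)\\
&=\int_\Sigma V^\tau\big[B(N,N)+B(T,T)+2B(T,N)\big]dA.
\end{aligned}
\end{equation}
For $Z$ tangent to $\Sigma$, definition \eqref{D} gives
\[
D_ZN=f\,(\nb_Z\nu+\alpha u_\nu Z)+V^{-\alpha}Z(V^\alpha f)\,\nu,
\]
where the first summand is tangent and the second is normal. Thus, with
$e_1,\dots,e_{n-1}$ an orthonormal basis of the tangent space of $\Sigma$,
\begin{align*}
B(N,N)&=f\big(\dv^DN-\ip{D_\nu N}{\nu}\big)
       =f\sum_{i=1}^{n-1}\ip{D_{e_i}N}{e_i}=H^Df^2,\\
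B(T,T)&=-\ip{D_TT}{\nu}=-\ip{\nb_TT}{\nu}-\gamma u_\nu|T|^2
       =(h-\gamma u_\nu g)(T,T),\\
B(T,N)&=-\ip{D_TN}{\nu}=-V^{-\alpha}T(V^\gamma\phi_\nu)
       =-V^{-\gamma}\ip{T}{\nabla^D(V^\gamma\phi_\nu)}.
\end{align*}
Substituting into \eqref{split} gives \eqref{RF}.
\end{proof}

\begin{rema}
Lemma \ref{green} and \eqref{split} use only that $D$ is torsion-free and that
$\dv^DX=w^{-1}\dv(wX)$ for some smooth $w>0$. So for any such connection and any
vector field $X$, written as $T+f\nu$ along $\Sigma$, the same proof gives
\begin{align*}
&\int_\Omega w\big[(\dv^DX)^2-\tr(DX\circ DX)-\Ric^D(X,X)\big]d\Omega\\
&\quad=\int_\Sigma w\Big[f^2\sum_{i=1}^{n-1}\ip{D_{e_i}\nu}{e_i}
-\ip{D_TT}{\nu}-2\ip{D_T(f\nu)}{\nu}\Big]dA.
\end{align*}
\end{rema}

\section{Appendix: Proof of Proposition \ref{ricci}}

Both sides are symmetric (apply Lemma \ref{green} to small balls), so it is
enough to compare them on $(X,X)$ at a point $p$. Extend $X\in T_pM$ to a vector
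field with $\nb X=0$ at $p$, and put
\[
a=du(X),\qquad b=|X|^2|\nb u|^2,\qquad
W=D_XX-\nb_XX=2\alpha aX+\gamma|X|^2\nb u.
\]
Subtract from \eqref{bochner} the same identity for $\nb$, which is the case
$\alpha=\gamma=0$. By \eqref{div} we obtain, at $p$,
\[
(\Ric^D-\Ric)(X,X)=\dv W+\tau\,du(W)-\tau\nb^2u(X,X)-\tr(DX\circ DX).
\]
At that point
\[
\dv W=2\alpha\nb^2u(X,X)+\gamma|X|^2\bd u,\qquad du(W)=2\alpha a^2+\gamma b,
\]
and $DX=\alpha a\,\mathrm{Id}+P$ with
$PZ=\alpha\,du(Z)X+\gamma\ip{X}{Z}\nb u$. Since $\tr P=(\alpha+\gamma)a$ and
$\tr P^2=(\alpha^2+\gamma^2)a^2+2\alpha\gamma b$, we get
\[
\tr(DX\circ DX)=\big[(n+3)\alpha^2+2\alpha\gamma+\gamma^2\big]a^2+2\alpha\gamma b.
\]
Adding up and using $\tau-2\alpha=\kappa$,
\[
(\Ric^D-\Ric)(X,X)=-\kappa\nb^2u(X,X)+\big[(n-1)\alpha^2-\gamma^2\big]a^2
+\gamma|X|^2\bd u+\gamma\kappa b,
\]
as claimed. \qed

\end{document}
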